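\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{counterexample}[theorem]{Counterexample}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\weaks}{\stackrel{*}{\rightharpoonup}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1:}}

\begin{document}

\title[A sharp criterion for the local limit]{A sharp criterion for the singular local limit\\ of the nonlocal Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\leftskip .85cm \rightskip .85cm \parindent 0pt \footnotesize
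{\sc Abstract.}
We determine which convolution kernels make the nonlocal Burgers equation, or equivalently the nonlocal traffic model with Greenshields velocity, a strong approximation of the local conservation law. We consider exponentially decaying kernels that are Lipschitz continuous away from the origin, with no assumption on their sign, support or monotonicity. The solutions converge strongly to the entropy solution, for every bounded and weakly convergent family of nonnegative data, if and only if the kernel has a nonnegative sine transform, a jump at the origin, and a Fourier transform without real zeros. The last two conditions hold on an open and dense set of kernels, and on this set the sign of the sine transform also decides the convergence for fixed data. The proof uses no maximum principle, comparison principle or total variation bound.

\medskip
{\sc Keywords:} nonlocal conservation law, singular limit, traffic model, Burgers equation, relative entropy.

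\medskip
{\sc MSC (2020):} 35L65.\par}

\section{Introduction and main results}

The subject of this paper is the family of nonlocal conservation laws
\begin{equation}\label{e:nl}
\left\{\begin{array}{l}
\partial_t u_\ee+\partial_x\big[u_\ee\,(u_\ee*\eta_\ee)\big]=0\\
u_\ee(0,\cdot)=\bar u_\ee,
\end{array}\right.
\qquad \eta_\ee(x):=\frac1\ee\,\eta\Big(\frac x\ee\Big).
\end{equation}
Here $u_\ee(t,x)\ge0$ is a density on the real line, the convolution acts on $x$, and the kernel $\eta$ has integral one. This is the case $b(u)=u$ of the equation $\partial_tu+\partial_x[u\,b(u*\eta_\ee)]=0$. It models sedimentation~\cite{Zumbrun}, and it is also the nonlocal traffic model of~\cite{BG} with the Greenshields velocity. Indeed, $\rho$ solves $\partial_t\rho+\partial_x[\rho(1-\rho*\gamma_\ee)]=0$ if and only if $u_\ee(t,x):=\rho(t,t-x)$ solves the equation in~\eqref{e:nl} with $\eta(x)=\gamma(-x)$. In this reading, the values of $\eta$ on $x>0$ weigh the traffic ahead of a driver, and those on $x<0$ the traffic behind.

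If $\bar u_\ee$ tends to $\bar u$ as $\ee\to0^+$, the formal limit of~\eqref{e:nl} is the Burgers equation
\begin{equation}\label{e:burgers}
\left\{\begin{array}{l}
\partial_t u+\partial_x\big[u^2\big]=0\\
u(0,\cdot)=\bar u,
\end{array}\right.
\end{equation}
which has a unique entropy solution $u$ for every $\bar u\in L^\infty(\R)$, see~\cite{Dafermos}. Amorim, R.~Colombo and Teixeira~\cite{ACT} asked whether limits of this kind can be justified. M.~Colombo, Crippa and Spinolo~\cite{CCS} showed that in general they cannot. They gave three counterexamples, all for equation~\eqref{e:nl}: one with a datum that changes sign, one with a kernel supported in $x\le0$, and one with an even kernel. Their work leaves the following problem.

\begin{question}\label{q}
For which kernels $\eta$ does $u_\ee$ converge to $u$ for all nonnegative and bounded data?
\end{question}

Zumbrun~\cite{Zumbrun} proved convergence for even kernels as long as $u$ is smooth. Past the formation of shocks, the known results concern monotone kernels. For kernels that vanish on $x<0$ and are nonincreasing on $x>0$, convergence was established for special data in~\cite{KP19,CCMS1}, for the exponential kernel in~\cite{BS1,BS2,CCDKP}, for convex kernels in~\cite{CCMS2,DH}, and for strictly monotone or constant kernels in~\cite{CDH}. Keimer and Pflug~\cite{KP26} recently obtained weak$^*$ convergence through a Hamilton--Jacobi formulation; in the case of~\eqref{e:nl}, their theorem covers the kernels that are nonincreasing on each of the two half lines. Most of these works allow nonlinear velocities. All of them rely on the maximum principle, which comes from the monotonicity of the kernel and is lost without it. To our knowledge, convergence for general data was not known for any kernel that is not monotone on the half lines, in particular for any nonnegative kernel that looks in both directions.

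We work with kernels $\eta:\R\to\R$ such that, for some $C,\lambda>0$,
\begin{equation}\label{e:eta}
\begin{gathered}
\eta\text{ is Lipschitz continuous on $]-\infty,0[$ and on $]0,+\infty[$},\qquad \int_\R\eta\,dx=1,\\
|\eta(x)|+|\eta'(x)|\le Ce^{-\lambda|x|}\quad\text{for a.e. }x.
\end{gathered}
\end{equation}
This class contains the smooth, compactly supported kernels of~\cite{CCS}, as well as the exponential and the linearly decreasing traffic kernels. We set $\hat\eta(\xi):=\int e^{-ix\xi}\eta(x)\,dx$. We call $\eta$ \emph{dissipative} if
\begin{equation}\label{e:D}
a(\xi):=\xi\int_\R\eta(x)\sin(\xi x)\,dx\ge0\qquad\text{for every }\xi\in\R,
\end{equation}
and \emph{elliptic} if
\begin{equation}\label{e:E}
\eta(0^+)\neq\eta(0^-)\qquad\text{and}\qquad\hat\eta(\xi)\ne0\quad\text{for every }\xi\in\R.
\end{equation}
Condition~\eqref{e:D} says that the positive constant solutions of~\eqref{e:nl} are linearly stable. Condition~\eqref{e:E} is equivalent to $\inf_\xi(1+|\xi|)|\hat\eta(\xi)|>0$. Our main result is that these two linear conditions decide the nonlinear problem, for data of any size.

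\begin{theorem}\label{t:main}
Let $\eta$ satisfy~\eqref{e:eta}. The following statements are equivalent.
\begin{itemize}
\item[(a)] The kernel $\eta$ is dissipative and elliptic.
\item[(b)] Whenever the data $\bar u_\ee\ge0$ are bounded in $L^\infty(\R)$ and $\bar u_\ee\weaks\bar u$, the solutions $u_\ee$ of~\eqref{e:nl} are global in time and
$$u_\ee(t,\cdot)\to u(t,\cdot)\quad\text{strongly in $L^1_\loc(\R)$, for every $t>0$,}$$
where $u$ is the entropy solution of~\eqref{e:burgers}.
\end{itemize}
If they hold, the convergence in {\rm(b)} is locally uniform in $t\in\,]0,+\infty[$, and it is locally uniform in $t\in[0,+\infty[$ when $\bar u_\ee\to\bar u$ in $L^1_\loc(\R)$. Moreover, $u_\ee\to u$ in $L^p_\loc([0,+\infty[\times\R)$ for every $p<3$.
\end{theorem}

Property (b) is the nonlocal counterpart of a classical feature of the Burgers equation, which turns weak convergence of the data into strong convergence of the solutions~\cite{Lax}. Dissipativity is necessary even if one only considers a fixed regular datum.

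\begin{theorem}\label{t:fixed}
Assume that $\eta$ satisfies~\eqref{e:eta} and is not dissipative, and let $N\ge1$ be an integer. There are a nonnegative $\bar u\in C^N_c(\R)$ and sequences $\ee_j\to0^+$, $t_j\to0^+$ such that the solution $u_{\ee_j}$ with datum $\bar u$ is defined on $[0,t_j]$ and
$$\liminf_{j\to\infty}\int_0^1|u_{\ee_j}(t_j,x)-u(t_j,x)|\,dx>0.$$
\end{theorem}

Elliptic kernels form an open and dense set, see Remark~\ref{r:generic}. The two theorems therefore answer Question~\ref{q} for a generic kernel also in the setting $\bar u_\ee=\bar u$ of~\cite{ACT,CCS}.

\begin{corollary}\label{c:fixed}
Let $\eta$ satisfy~\eqref{e:eta} and be elliptic. Then $u_\ee\to u$ in $C^0([0,T];L^1_\loc(\R))$ for every $T>0$ and every fixed nonnegative $\bar u\in L^\infty(\R)$ if and only if $\eta$ is dissipative.
\end{corollary}

The criterion is easy to check. Note that $\hat\eta(\xi)\ne0$ wherever $a(\xi)>0$, and that $a$ and the jump at the origin only depend on the odd part of $\eta$.
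\begin{itemize}
\item Suppose that $\eta_o(x):=\eta(x)-\eta(-x)$ is nonincreasing on $]0,+\infty[$ and not identically zero. Then $a(\xi)=\int_0^\infty(1-\cos\xi x)|\eta_o'(x)|\,dx>0$ for $\xi\neq0$, so (a) holds whatever the even part is. This covers drivers who also react to the traffic behind them. It also shows that an arbitrarily small perturbation of an even kernel removes the failure of convergence found in~\cite[\S~5.3]{CCS}.
\item For $\eta(x)=\frac12(1+\theta\operatorname{sign}x)e^{-|x|}$ we have $a(\xi)=\theta\xi^2/(1+\xi^2)$, and (a) holds exactly when $\theta>0$.
\item The look-ahead kernel $\eta(x)=(1+\theta)^{-1}(\theta+x)e^{-x}\mathbf 1_{\{x>0\}}$ satisfies (a) for every $\theta>0$. It is not monotone on $]0,+\infty[$ if $\theta<1$.
\item No smooth kernel satisfies (a). No nonnegative kernel supported in $x\le0$ is dissipative, because $a(\xi)/\xi^2\to\int x\eta\,dx<0$ as $\xi\to0$.
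\end{itemize}

The main implication is (a)$\Rightarrow$(b). Its proof has three ingredients.
\begin{itemize}
\item \emph{A single entropy.} For even kernels $\int u_\ee\ln u_\ee\,dx$ is conserved; this is the basis of~\cite[\S~5.3]{CCS}, where the observation is credited to Savar\'e. For a general kernel the same computation shows that the frequency $\xi/\ee$ is damped at a rate proportional to $a(\xi)/\ee$. At the zeros of $a$ we use the nonlinearity: an oscillation at the highest undamped frequency would generate its second harmonic, which is damped. For monotone kernels, Fourier methods were used in~\cite{HD} to study stability on a ring road, and in~\cite{DH} to pass from the convergence of $u_\ee*\eta_\ee$ to that of $u_\ee$.
\item \emph{A cubic estimate.} We test the entropy balance with a function of the primitive of $u_\ee$, which is transported by the flow. This gives a space-time $L^3$ bound, which takes the place of the maximum principle. Related estimates for local equations appear in the work of Giacomelli and Otto~\cite{GO} on the Kuramoto--Sivashinsky equation and in~\cite{GP}.
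\item \emph{A weighted relative entropy.} Panov~\cite{Panov} and De Lellis, Otto and Westdickenberg~\cite{DOW} proved that one strictly convex entropy selects the entropy solution of~\eqref{e:burgers}; see also~\cite{CC}. We borrow the Hamilton--Jacobi viewpoint of~\cite{DOW}, but argue directly on $u_\ee$. We weight the relative entropy of Dafermos and DiPerna (see~\cite{Dafermos}) by the distance of the primitive from a smooth barrier. This identifies the limit and gives strong convergence at the same time.
\end{itemize}

\begin{remark}\label{r:generic}
Fix $\lambda$ and endow the kernels~\eqref{e:eta} with the distance induced by the norm $\|\eta\|:=\operatorname{ess\,sup}e^{\lambda|x|}(|\eta|+|\eta'|)$. Ellipticity is an open condition, since $(1+|\xi|)|\hat\eta(\xi)|\le C\|\eta\|$. To see that it is dense, add $(s_1+s_2\operatorname{sign}x)e^{-\lambda|x|}$ to $\eta$. This adds $2(\lambda s_1-i\xi s_2)/(\lambda^2+\xi^2)$ to $\hat\eta$. The pairs $(s_1,s_2)$ for which~\eqref{e:E} fails lie on finitely many smooth curves, so it suffices to take a small pair outside them and to normalize the integral.
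\end{remark}

\begin{remark}
Several questions remain open. Our results concern one space dimension and affine velocities, they give no rate, and~\eqref{e:eta} excludes jumps away from the origin. Our counterexamples rule out strong convergence and say nothing about weak convergence. Finally, the necessity of~\eqref{e:E} is proved with oscillating data. For a fixed datum we do not decide the case of kernels that are dissipative but not elliptic, which includes the smooth dissipative kernels.
\end{remark}

\subsection*{Paper outline}
Section~\ref{s:prel} contains the local existence theory and the entropy identity. In~\S~\ref{s:cond} we assume an $L^3$ bound and derive an entropy inequality whose test functions may depend on the solution. In~\S~\ref{s:proof} we use this inequality twice, first to prove the $L^3$ bound and then to identify the limit. This gives (a)$\Rightarrow$(b). The converse and Theorem~\ref{t:fixed} are proved in~\S~\ref{s:ce}.

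\subsection*{Notation}
The letter $C$ stands for a constant that does not depend on $\ee$ and may change from line to line.

\subsubsection*{General mathematical symbols}
\begin{itemize}
\item $\psi_\ee(x):=\ee^{-1}\psi(x/\ee)$ for a kernel $\psi$, and $r_+:=\max\{r,0\}$.
\item $\|f\|_{p,T}:=\sup_{y\in\R}\big(\int_0^T\int_y^{y+1}|f|^p\,dx\,dt\big)^{1/p}$. These norms are invariant under translations in $x$ and satisfy the H\"older inequality. By the Minkowski inequality, $\|\mu*f\|_{p,T}\le|\mu|(\R)\,\|f\|_{p,T}$ for every finite measure $\mu$.
\end{itemize}

\subsubsection*{Symbols introduced in the present paper}
\begin{itemize}
\item $J:=\eta(0^+)-\eta(0^-)$, and $k$ is the pointwise derivative of $\eta$.
\item $w_\ee:=u_\ee*\eta_\ee$ is the velocity and $h_\ee$ is the primitive in~\eqref{e:h}.
\item $S(u):=u\ln u$, with $S(0)=0$. Note that $-1\le S(u)\le u^{3/2}$.
\item $\chi\in C^\infty_c(]-1,2[)$ is a fixed function with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$.
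\end{itemize}

\section{Preliminary results: well-posedness and the entropy identity}\label{s:prel}

In this section $\eta$ is any kernel satisfying~\eqref{e:eta}. Its distributional derivative is $J\delta_0+k$, so
\begin{equation}\label{e:k}
\ee\,\partial_x(f*\eta_\ee)=Jf+k_\ee*f,\qquad \int_\R zk(z)\,dz=-1,\qquad m(\xi):=i\xi\hat\eta(\xi)=J+\hat k(\xi).
\end{equation}
The function $a=\operatorname{Re}m$ is even and real analytic, $a(0)=0$, and $a(\xi)\to J$ as $|\xi|\to\infty$. In particular,
\begin{equation}\label{e:zeros}
\text{if $\eta$ is dissipative and elliptic, then $J>0$ and $a$ has finitely many real zeros.}
\end{equation}

\subsection{Well-posedness of the nonlocal Cauchy problem}
The next result is essentially known, see~\cite{CDKP}. We include the short proof because our kernels may change sign.

\begin{proposition}\label{p:wp}
Let $0\le\bar u_\ee\le M$. Problem~\eqref{e:nl} has a unique maximal distributional solution
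$$u_\ee\in L^\infty_\loc([0,T^*[;L^\infty(\R))\cap C^0([0,T^*[;L^1_\loc(\R)).$$
It is nonnegative, and it is unbounded on $[0,T^*[\times\R$ if $T^*<\infty$. There is $c_0=c_0(\eta)>0$ such that $T^*>c_0\ee/M$ and $u_\ee\le2M$ for $t\le c_0\ee/M$.
\end{proposition}

\begin{proof}
Bounded solutions correspond to Lipschitz functions $h_\ee$ such that
\begin{equation}\label{e:h}
\partial_xh_\ee=u_\ee,\qquad \partial_th_\ee=-u_\ee w_\ee=-w_\ee\,\partial_xh_\ee,\qquad h_\ee(0,x)=\bar h_\ee(x):=\int_0^x\bar u_\ee\,dy.
\end{equation}
Let $\tau:=c_0\ee/M$. Let $Y$ be the set of continuous functions $h$ on $[0,\tau]\times\R$ such that $h-\bar h_\ee$ is bounded and $|\partial_xh|\le2M$, with the uniform distance. For $h\in Y$ the field $w:=\partial_xh*\eta_\ee=\ee^{-1}(Jh+k_\ee*h)$ is bounded and satisfies $|\partial_xw|\le CM/\ee$. Let $X$ be its flow and set $\mathcal Th(t,\cdot):=\bar h_\ee\circ X(t,\cdot)^{-1}$. If $c_0$ is small, then $0\le\partial_x\mathcal Th\le2M$ and
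$$\|\mathcal Th_1-\mathcal Th_2\|_{L^\infty}\le2M\tau\|w_1-w_2\|_{L^\infty}\le Cc_0\|h_1-h_2\|_{L^\infty}.$$
So $\mathcal T$ is a contraction of $Y$, and its fixed point solves~\eqref{e:h}. Conversely, a Lipschitz solution of~\eqref{e:h} is constant along its flow, hence it is a fixed point, possibly for a larger $M$ and a smaller $\tau$. Uniqueness and the continuation criterion follow by iteration. Time continuity in $L^1_\loc$ holds for every bounded solution of a continuity equation with a Lipschitz field.
\end{proof}

If $X$ is the flow of $w_\ee$, then $u_\ee(t,X(t,y))\,\partial_yX(t,y)=\bar u_\ee(y)$. Along almost every characteristic we therefore have
\begin{equation}\label{e:char}
\frac d{dt}u_\ee=-u_\ee\,\partial_xw_\ee=-\frac1\ee\,u_\ee\,\big(Ju_\ee+k_\ee*u_\ee\big).
\end{equation}
We also record a scaling property. For $M,L>0$,
\begin{equation}\label{e:scaling}
(t,x)\mapsto M^{-1}u_\ee(Lt/M,Lx)\quad\text{solves the equation in~\eqref{e:nl} with $\ee/L$ in place of $\ee$.}
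\end{equation}
The same transformation preserves entropy solutions of the Burgers equation.

\subsection{The entropy identity}
For a real function $f\in L^2(\R)$, the Plancherel identity gives
\begin{equation}\label{e:diss}
\mathcal D_\ee(f):=\int_\R f\,\partial_x(f*\eta_\ee)\,dx=\frac1{2\pi\ee}\int_\R a(\ee\xi)|\hat f(\xi)|^2\,d\xi.
\end{equation}
If $f$ is bounded and $\varphi$ is Lipschitz continuous with compact support, we set
\begin{equation}\label{e:comm}
\begin{split}
\mathcal C_\ee(\varphi,f):={}&\mathcal D_\ee(\varphi f)-\int_\R\varphi^2f\,\partial_x(f*\eta_\ee)\,dx\\
={}&-\int_\R k(z)\int_\R\frac{\varphi(x)-\varphi(x-\ee z)}\ee\,\varphi(x)f(x)f(x-\ee z)\,dx\,dz.
\end{split}
\end{equation}
The second equality follows from~\eqref{e:k}, because the terms containing $J$ cancel. With $\tilde k(z):=|zk(z)|$, it implies
\begin{equation}\label{e:comm2}
|\mathcal C_\ee(\varphi,f)|\le\|\partial_x\varphi\|_{L^\infty}\int_\R|\varphi f|\,\big(\tilde k_\ee*|f|\big)\,dx.
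\end{equation}

\begin{lemma}\label{l:entropy}
Let $0\le s\le t<T^*$ and let $\varphi$ be Lipschitz continuous and compactly supported in $[s,t]\times\R$. Then
\begin{equation}\label{e:entropy}
\Big[\int_\R\varphi^2S(u_\ee)\,dx\Big]_s^t+\int_s^t\mathcal D_\ee(\varphi u_\ee)
=\int_s^t\!\!\int_\R S(u_\ee)\,(\partial_t+w_\ee\partial_x)\varphi^2+\int_s^t\mathcal C_\ee(\varphi,u_\ee).
\end{equation}
\end{lemma}

\begin{proof}
Since $w_\ee$ is Lipschitz continuous in $x$, for every $g\in C^1$ we have
$$\partial_tg(u_\ee)+\partial_x[w_\ee g(u_\ee)]=[g(u_\ee)-u_\ee g'(u_\ee)]\,\partial_xw_\ee.$$
Taking $g(u)=u\ln(u+\delta)$ and letting $\delta\to0^+$, we find $\partial_tS(u_\ee)+\partial_x[w_\ee S(u_\ee)]=-u_\ee\partial_xw_\ee$. We test this equation with $\varphi^2$ and use the definition of $\mathcal C_\ee$.
\end{proof}

\subsection{Two classical facts}
The first is the Hopf--Lax formula~\cite{Lax,Dafermos}. If $\bar u\in L^\infty(\R)$ and $\bar h(x):=\int_0^x\bar u\,dy$, then
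\begin{equation}\label{e:hopf}
h(t,x):=\min_{y\in\R}\Big\{\bar h(y)+\frac{(x-y)^2}{4t}\Big\}
\end{equation}
is Lipschitz continuous and satisfies $\partial_xh=u$, $\partial_th=-u^2$, where $u$ is the entropy solution of~\eqref{e:burgers}. This solution is bounded and belongs to $C^0([0,+\infty[;L^1_\loc(\R))$.

The second is the Gagliardo--Nirenberg inequality~\cite{Nirenberg}: for $f\in W^{2,1}(0,T)$,
\begin{equation}\label{e:GN}
\|f'\|_{L^{3/2}(0,T)}\le C\|f\|_{L^3(0,T)}^{1/2}\|f''\|_{L^1(0,T)}^{1/2}+CT^{-2/3}\|f\|_{L^3(0,T)}.
\end{equation}
By scaling, $C$ does not depend on $T$.

\section{The entropy inequality under a cubic bound}\label{s:cond}

Throughout this section and the next, $\eta$ is dissipative and elliptic. Consider $\ee_n\to0^+$, solutions $u_n$ of~\eqref{e:nl} with $\ee=\ee_n$, and times $T_n$ smaller than their lifespans. We call the sequence \emph{controlled} if
\begin{equation}\label{e:controlled}
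0\le u_n(0,\cdot)\le1,\qquad c_0\ee_n\le T_n\le1,\qquad\sup_n\|u_n\|_{3,T_n}<\infty.
\end{equation}
We write $w_n$ and $h_n$ for the corresponding velocities and primitives.

\begin{theorem}\label{t:cond}
Every controlled sequence has the following properties.
\begin{itemize}
\item[i)] The integrals $\int_y^{y+1}|S(u_n(t,x))|\,dx$ are bounded uniformly in $n$, $y\in\R$ and $t\in[0,T_n]$. Moreover, $\ee_n\|u_n\|_{L^\infty([0,T_n]\times\R)}\to0$.
\item[ii)] We have $\|w_n-u_n\|_{3,T_n}\to0$, and $\|u_n(\cdot,\cdot+\ee_nz)-u_n\|_{3,T_n}\to0$ for every $z\in\R$.
\item[iii)] Let $\varphi_n$ be Lipschitz functions on $[0,T_n]\times\R$ such that, for some $R$ independent of $n$,
\begin{equation}\label{e:weights}
\varphi_n=0\ \text{ for }|x|\ge R,\qquad|\varphi_n|\le R,\qquad|\partial_x\varphi_n|\le R(1+u_n).
\end{equation}
Then, uniformly in $0\le s\le t\le T_n$,
\begin{equation}\label{e:key}
\Big[\int_\R\varphi_n^2S(u_n)\,dx\Big]_s^t\le\int_s^t\!\!\int_\R\Big\{S(u_n)\,(\partial_t+w_n\partial_x)\varphi_n^2+\frac{u_n^2}2\,\partial_x\varphi_n^2\Big\}+o(1).
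\end{equation}
\end{itemize}
\end{theorem}

Inequality~\eqref{e:key} is the entropy inequality for $S$, and~\eqref{e:weights} allows the test function to depend on $h_n$. The three parts are proved in turn below. In the proof we drop the index $n$, write $\|\cdot\|_p$ for $\|\cdot\|_{p,T_n}$, and let constants depend on the bound in~\eqref{e:controlled}.

\subsection{Absence of concentration: proof of i)}
We apply~\eqref{e:entropy} with $s=0$ and $\varphi=\chi^y:=\chi(\cdot-y)$. By~\eqref{e:comm2}, \eqref{e:controlled} and the H\"older inequality, the right hand side is bounded. Since $S\ge-1$, $S(u(0,\cdot))\le0$ and $\mathcal D_\ee\ge0$, we obtain
\begin{equation}\label{e:basic}
\sup_{t\le T}\int_y^{y+1}|S(u)|\,dx+\int_0^T\mathcal D_\ee(\chi^yu)\,dt\le C\qquad\text{for every }y.
\end{equation}
As $S$ is superlinear, there is a function $\varpi$, independent of $n$, such that
\begin{equation}\label{e:equi}
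\int_y^{y+d}u(t,x)\,dx\le\varpi(d)\quad\text{for all $t$ and $y$},\qquad\lim_{d\to0^+}\varpi(d)=0.
\end{equation}
Splitting the line into intervals of length $\ee$ and using the decay of $k$, we get $|k_\ee*u|\le C\varpi(\ee)/\ee$. Since $J>0$, equation~\eqref{e:char} shows that $u$ decreases along a characteristic whenever it exceeds $C\varpi(\ee)/(J\ee)$. Hence $\ee u\le\max\{\ee,C\varpi(\ee)/J\}$, which proves i).

\subsection{Absence of oscillations at scale $\ee$: proof of ii)}
Let $\mathcal A$ be the algebra of Fourier transforms $p=\hat\mu$ of finite complex measures, with norm $\|p\|_{\mathcal A}:=|\mu|(\R)$. The Fourier multiplier with symbol $p(\ee\xi)$ is
$$p(\ee D)f(x):=\int_\R f(x-\ee z)\,d\mu(z).$$
Its operator norm is at most $\|p\|_{\mathcal A}$ in $L^\infty$ and in each of the norms $\|\cdot\|_q$. We call $p$ \emph{negligible} if $\|p(\ee D)u\|_3\to0$. The negligible symbols form an ideal of $\mathcal A$, which is closed by~\eqref{e:controlled}. For a finite set $Z\subset\R$ we consider the property
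$$\mathcal P(Z):\qquad\text{every $p\in\mathcal A$ that vanishes on $Z$ is negligible.}$$
It suffices to prove $\mathcal P(\{0\})$, since ii) then follows by taking $p=\hat\eta-1$ and $p(\xi)=e^{iz\xi}-1$.

We fix a Schwartz function $\psi$ such that $\hat\psi$ is real, even, supported in $[-1,1]$ and equal to $1$ near the origin. Given $\delta>0$, we set $\pi_\zeta(\xi):=\hat\psi((\xi-\zeta)/\delta)$.

\step1 we prove $\mathcal P(Z_0)$ for the set $Z_0:=\{a=0\}$, which is finite by~\eqref{e:zeros}. For small $\delta$ the symbol $q:=1-\sum_{\zeta\in Z_0}\pi_\zeta$ vanishes near $Z_0$. Since $a$ tends to $J>0$ at infinity, we have $|q|^2\le C_\delta\,a$. By~\eqref{e:diss} and~\eqref{e:basic},
$$\int_0^T\|q(\ee D)(\chi^yu)\|^2_{L^2(\R)}\,dt\le C_\delta\,\ee.$$
Write $q=1-\hat\phi$, where $\phi$ is a Schwartz function. For $x\in[y,y+1]$ we have $|1-\chi^y(x-\ee z)|\le C\ee|z|$, and so
$$\big|q(\ee D)\big((1-\chi^y)u\big)(x)\big|\le C\ee\int_\R|z\phi(z)|\,u(x-\ee z)\,dz.$$
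The two estimates give $\|q(\ee D)u\|_2^2\le C_\delta\,\ee$. By i),
$$\|q(\ee D)u\|_3^3\le\|q(\ee D)u\|_{L^\infty}\|q(\ee D)u\|_2^2\le C_\delta\,\ee\|u\|_{L^\infty}\to0.$$
Thus $q$ is negligible.

Now let $p=\hat\mu$ vanish on $Z_0$, and let $\zeta\in Z_0$. Since $\int e^{-i\zeta z}d\mu(z)=0$, the product $p\pi_\zeta$ is the Fourier transform of
$$x\mapsto e^{i\zeta x}\int_\R\delta\,\big[\psi(\delta(x-z))-\psi(\delta x)\big]e^{-i\zeta z}\,d\mu(z).$$
Hence $\|p\pi_\zeta\|_{\mathcal A}\le\int\|\psi(\cdot-\delta z)-\psi\|_{L^1}\,d|\mu|(z)\to0$ as $\delta\to0^+$; this is the classical Wiener--Ditkin argument. So $p$ is the limit in $\mathcal A$ of the negligible symbols $pq$, and is itself negligible.

\step2 we show that, if $p\in C^\infty_c(\R)$ is negligible and $p_j(\xi):=(i\xi)^jp(\xi)$, then
\begin{equation}\label{e:flux}
\|p_1(\ee D)(uw)\|_{3/2}\to0.
\end{equation}
Set $f:=p(\ee D)u$, so that $\ee\,\partial_tf=-p_1(\ee D)(uw)$. By~\eqref{e:nl} and~\eqref{e:k}, the velocity is Lipschitz continuous in $(t,x)$, with
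$$\ee\,\partial_tw=-Juw-k_\ee*(uw),\qquad\ee\,\partial_xw=Ju+k_\ee*u.$$
Since $\partial_t(uw)+\partial_x(uw^2)=u(\partial_tw+w\,\partial_xw)$, we obtain
$$\ee^2\partial_t^2f=p_2(\ee D)(uw^2)-p_1(\ee D)\big[uw\,(k_\ee*u)-u\,\big(k_\ee*(uw)\big)\big].$$
Every term is cubic in $u$, so $\|\ee^2\partial_t^2f\|_1\le C$. We apply~\eqref{e:GN} to $f(\cdot,x)$ and then the H\"older inequality in $x$. This gives
$$\|\ee\,\partial_tf\|_{3/2}\le C\|f\|_3^{1/2}\|\ee^2\partial_t^2f\|_1^{1/2}+C\ee T^{-2/3}\|f\|_3.$$
The right hand side tends to zero, because $\|f\|_3\to0$ and $T\ge c_0\ee$.

\step3 we remove the nonzero frequencies. Assume $\mathcal P(Z)$, where $Z$ is finite and symmetric, $0\in Z$ and $\zeta:=\max Z>0$. We claim that $\mathcal P(Z\setminus\{\pm\zeta\})$ holds. Choose $\delta$ so that distinct points of $Z$ are more than $10\delta$ apart, and set $v_\alpha:=\pi_\alpha(\ee D)u$ for $\alpha\in Z$. The symbols $1-\sum_\alpha\pi_\alpha$ and $\hat\eta-\sum_\alpha\hat\eta(\alpha)\pi_\alpha$ vanish on $Z$, so they are negligible. By the H\"older inequality,
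\begin{equation}\label{e:product}
\Big\|uw-\sum_{\alpha,\alpha'\in Z}\hat\eta(\alpha')\,v_\alpha v_{\alpha'}\Big\|_{3/2}\to0.
\end{equation}
Take $p\in C^\infty_c(]2\zeta-4\delta,2\zeta+4\delta[)$ such that $p_1=1$ on $[2\zeta-3\delta,2\zeta+3\delta]$. It vanishes on $Z$, so~\eqref{e:flux} holds. The Fourier transform of the bounded function $v_\alpha v_{\alpha'}$ is supported where $|\ee\xi-\alpha-\alpha'|\le2\delta$. Therefore $p_1(\ee D)$ leaves $v_\zeta^2$ unchanged and annihilates all the other products. Applying it in~\eqref{e:product} and using~\eqref{e:flux}, we find
$$|\hat\eta(\zeta)|\,\|v_\zeta\|_3^2=\|\hat\eta(\zeta)v_\zeta^2\|_{3/2}\to0.$$
By ellipticity $\hat\eta(\zeta)\ne0$, so $\pi_\zeta$ is negligible. So is $\pi_{-\zeta}$, because $v_{-\zeta}=\overline{v_\zeta}$. If now $q\in\mathcal A$ vanishes on $Z\setminus\{\pm\zeta\}$, then $q-q(\zeta)\pi_\zeta-q(-\zeta)\pi_{-\zeta}$ vanishes on $Z$, and hence $q$ is negligible. This proves the claim. Starting from $Z_0$, we reach $\mathcal P(\{0\})$ in finitely many steps.

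\subsection{Conclusion of the proof of Theorem~\ref{t:cond}}
By~\eqref{e:entropy} and $\mathcal D_\ee\ge0$, part iii) follows once we show that
\begin{equation}\label{e:commlimit}
\int_0^T\Big|\mathcal C_\ee(\varphi,u)-\int_\R\varphi\,\partial_x\varphi\;u^2\,dx\Big|\,dt\to0.
\end{equation}
In~\eqref{e:comm} we write the difference quotient as $z\int_0^1\partial_x\varphi(x-\ee sz)\,ds$ and translate the variable $x$. Recalling that $\int zk(z)\,dz=-1$, we see that the quantity in~\eqref{e:commlimit} is at most $\int_\R\int_0^1|zk(z)|\,I(s,z)\,ds\,dz$, where
$$I(s,z):=\int_0^T\!\!\int_{-R}^R|\partial_x\varphi(x)|\,\Big|\varphi(x+\ee sz)\,u(x+\ee sz)\,u\big(x-\ee(1-s)z\big)-\varphi(x)u(x)^2\Big|\,dx\,dt.$$
By~\eqref{e:weights} we have $\|\partial_x\varphi\|_3\le C$, so $I$ is bounded uniformly in $n$, $s$ and $z$. Fix $s$ and $z$. By i),
$$|\varphi(x+\ee sz)-\varphi(x)|\le R\,\ee|z|\,(1+\|u\|_{L^\infty})\to0.$$
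By ii), both translates of $u$ differ from $u$ by $o(1)$ in the norm $\|\cdot\|_3$. Hence $I(s,z)\to0$, and~\eqref{e:commlimit} follows by dominated convergence.\qed

\section{Proof of Theorem~\ref{t:main}: convergence}\label{s:proof}

The primitive satisfies $(\partial_t+w_\ee\partial_x)h_\ee=0$. If we insert a decreasing function of $h_\ee$ in~\eqref{e:key}, the first term on the right therefore disappears, and the second becomes a negative multiple of $u_\ee^3$. In~\S~\ref{ss:cubic} we turn this observation into an a priori estimate. In~\S~\ref{ss:identify} we repeat it relative to a smooth solution of the Burgers equation, and in~\S~\ref{ss:end} we deduce the convergence at every time.

\subsection{The cubic estimate}\label{ss:cubic}

\begin{proposition}\label{p:cubic}
There are $K,\ee_0>0$ and $T_0\in\,]0,1]$, depending only on $\eta$, with the following property. If $\ee\le\ee_0$ and $0\le\bar u_\ee\le1$, then $T^*>T_0$ and
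$$\|u_\ee\|_{3,T_0}\le K,\qquad|h_\ee(t,x)|\le|x|+2\quad\text{for }t\le T_0.$$
\end{proposition}

\begin{proof}
{\sc Step 1:} we choose the constants. Set $C_1:=3(1+\|(\chi^2)'\|_{L^\infty})$ and $K^3:=5e^8C_1$. If $T\le1$ and $\|u_\ee\|_{3,T}\le K$, the H\"older inequality gives
\begin{equation}\label{e:65}
\|u_\ee w_\ee\|_{6/5,T}+\|u_\ee^2\|_{6/5,T}+\|w_\ee S(u_\ee)\|_{6/5,T}\le C(\eta).
\end{equation}
Since $\|f\|_{1,T}\le T^{1/6}\|f\|_{6/5,T}$, we can choose $T_0$ so that the conditions $T\le T_0$ and $\|u_\ee\|_{3,T}\le K$ imply
\begin{equation}\label{e:small}
\|u_\ee w_\ee\|_{1,T}+\|u_\ee^2\|_{1,T}+\|w_\ee S(u_\ee)\|_{1,T}\le1.
\end{equation}
In that case, as $h_\ee$ is nondecreasing in $x$, for $t\le T$ we have
$$h_\ee(t,x)\le\int_x^{x+1}h_\ee(t,y)\,dy\le\int_x^{x+1}\bar h_\ee(y)\,dy+1\le|x|+2.$$
Averaging over $[x-1,x]$ gives the lower bound in the same way. So the estimate on $h_\ee$ follows from the one on $u_\ee$.

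\step2 we argue by contradiction. Suppose that no $\ee_0$ has the required property. The function $T\mapsto\|u_\ee\|_{3,T}$ is continuous on $[0,T^*[$. By Proposition~\ref{p:wp}, there are then $\ee_n\to0^+$, solutions $u_n$ with data between $0$ and $1$, and times $T_n\le T_0$ below their lifespans, such that $\|u_n\|_{3,T_n}\le K$ and
$$\text{either}\quad\|u_n\|_{3,T_n}=K\qquad\text{or}\quad\|u_n\|_{L^\infty([0,T_n]\times\R)}\ge1/\ee_n.$$
Since $u_n\le2$ up to time $c_0\ee_n$, both alternatives force $T_n\ge c_0\ee_n$ for large $n$. The sequence is therefore controlled, and Theorem~\ref{t:cond} i) excludes the second alternative for large $n$. After a translation in $x$ we may assume that
$$\int_0^{T_n}\!\!\int_0^1u_n^3\,dx\,dt\ge\frac{K^3}2.$$
By {\sc Step 1}, $|h_n|\le4$ on the support of $\chi$. Hence $\varphi_n:=\chi e^{-h_n/2}$ satisfies~\eqref{e:weights}, and
$$(\partial_t+w_n\partial_x)\varphi_n^2=w_n(\chi^2)'e^{-h_n},\qquad\partial_x\varphi_n^2=(\chi^2)'e^{-h_n}-u_n\varphi_n^2.$$
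We insert this in~\eqref{e:key}, and use $S(u_n(0,\cdot))\le0$, $S\ge-1$ and~\eqref{e:small}:
\begin{align*}
\frac{K^3}{4e^4}\le\frac12\int_0^{T_n}\!\!\int_\R\varphi_n^2u_n^3
&\le\int_\R\varphi_n^2(T_n,x)\,dx+\int_0^{T_n}\!\!\int_\R(\chi^2)'e^{-h_n}\Big(w_nS(u_n)+\frac{u_n^2}2\Big)+o(1)\\
&\le e^4C_1+o(1).
\end{align*}
This contradicts the choice of $K$.
\end{proof}

\subsection{Identification of the limit}\label{ss:identify}

\begin{proposition}\label{p:identify}
Let $0\le\bar u_\ee\le1$ and $\bar u_\ee\weaks\bar u$, and let $h$ be given by~\eqref{e:hopf}. Then $h_\ee\to h$ locally uniformly on $[0,T_0]\times\R$, and $u_\ee\to u$ in $L^p_\loc([0,T_0]\times\R)$ for every $p<3$.
\end{proposition}

\begin{proof}
Take any sequence $\ee_n\to0^+$. By Proposition~\ref{p:cubic}, after discarding finitely many terms, the solutions $u_n$ are controlled on any fixed interval $[0,T]$ with $0<T\le T_0$.

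\step1 we extract a limit. By~\eqref{e:equi}, the functions $h_n$ are equicontinuous in $x$. Averaging $\partial_th_n=-u_nw_n$ over an interval of length $d\le1$ and using~\eqref{e:65}, we get
$$|h_n(t,x)-h_n(s,x)|\le2\varpi(d)+Cd^{-1}|t-s|^{1/6}.$$
Along a subsequence, $h_n$ thus converges locally uniformly to a continuous function $\tilde h$ with $\tilde h(0,\cdot)=\bar h$. By the $L^3$ bound and Theorem~\ref{t:cond} ii),
\begin{equation}\label{e:weak}
u_n\rightharpoonup\partial_x\tilde h\ \text{ in }L^3_\loc,\qquad u_n^2\rightharpoonup-\partial_t\tilde h\ \text{ in }L^{3/2}_\loc.
\end{equation}

\step2 we show that $\tilde h\le h$. For $c\in\R$, the weak limit of $(u_n-c)^2$ is nonnegative. This means that $\partial_t\tilde h+2c\,\partial_x\tilde h\le c^2$, and hence $\tilde h(t,y+2ct)\le\bar h(y)+c^2t$. We choose $c=(x-y)/(2t)$ and minimize over $y$.

\step3 we introduce a barrier. Fix $t_1\in\,]0,T_0]$, $x_1\in\R$ and $\delta>0$. For $t<t_1$ set
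$$H(t,x):=h(t_1,x_1)-\delta-\frac{(x_1-x)^2}{4(t_1-t)},\qquad U:=\partial_xH=\frac{x_1-x}{2(t_1-t)},\qquad r_n:=(H-h_n)_+.$$
Then $\partial_tH=-U^2$ and $\partial_tU+2U\partial_xU=0$. By~\eqref{e:hopf}, $H(0,\cdot)\le\bar h-\delta$.

Fix also $0<t_2<t_1$ and $x_2<x_1$. Since $h_n\ge-|x|-2$, there is $x_0<x_2$, independent of $n$, such that $r_n=0$ for $x\le x_0$. On the rectangle $Q:=[0,t_2]\times[x_0,x_2]$ the function $U$ is smooth and bounded below by a positive constant, and $r_n\le C$. The weights
$$\varphi_n:=\theta\,r_n,\qquad\theta(x):=(x_2-x)_+,$$
are supported in $Q$ and satisfy~\eqref{e:weights} on $[0,t_2]\times\R$. For large $n$ they vanish at $t=0$.

\step4 we estimate the weighted relative entropy. In this step we drop the index $n$. Set
$$E:=u\ln\frac uU-u+U\ge0,\qquad G:=wu\ln\frac uU-wu+\frac{u^2+U^2}2.$$
For $t<t_1$ and $x<x_1$ we have the exact identity
$$\partial_t\big[U-u(1+\ln U)\big]+\partial_x\Big[\frac{U^2}2-wu(1+\ln U)\Big]=-\frac{\partial_xU}U\,\big(uw-2uU+U^2\big).$$
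We test it with $\varphi^2$ and add~\eqref{e:key}. Uniformly in $t\le t_2$, this gives
\begin{equation}\label{e:rel}
\int_\R\varphi^2E(t,x)\,dx\le\int_0^t\!\!\int_\R\Big\{E\,\partial_t\varphi^2+G\,\partial_x\varphi^2-\varphi^2\frac{\partial_xU}U\big(uw-2uU+U^2\big)\Big\}+o(1).
\end{equation}
By~\eqref{e:h},
$$\partial_t\varphi^2=2\theta^2r\,(uw-U^2),\qquad\partial_x\varphi^2=2\theta^2r\,(U-u)+(\theta^2)'r^2.$$
The terms $u^2w\ln(u/U)$, which the $L^3$ bound does not control, cancel exactly:
$$E\,(uw-U^2)+G\,(U-u)=U(w-U)\,u\ln\frac uU-\frac12(u-U)(u^2-U^2).$$
After this cancellation, the integrand in~\eqref{e:rel} is an affine function of $w$, and the coefficient of $w$ is bounded by $C(1+u^2)$. By Theorem~\ref{t:cond} ii), we may replace $w$ by $u$ at the cost of an error $o(1)$.

With this replacement $G$ becomes $\int_U^u2s\ln(s/U)\,ds\ge0$. Since $(\theta^2)'\le0$, the term $G\,(\theta^2)'r^2$ can be discarded. We arrive at
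\begin{equation}\label{e:rel2}
\int_\R\varphi^2E(t,x)\,dx+2\int_0^t\!\!\int_\R\theta^2r\,U^3\,\Gamma\Big(\frac uU\Big)\le C\int_0^t\!\!\int_\R\theta^2r^2(u-U)^2+o(1),
\end{equation}
where
$$\Gamma(s):=(s-1)\Big(\frac{s^2-1}2-s\ln s\Big).$$
The second factor vanishes at $s=1$ and has derivative $s-1-\ln s\ge0$, so $\Gamma\ge0$. Also, $\Gamma(s)/s^3\to1/2$ as $s\to\infty$. Since $r\le C$, there is $A$, independent of $n$, such that the contribution of $\{u\ge A\}$ to the right hand side of~\eqref{e:rel2} is absorbed by the second term on the left. On $\{u\le A\}$ we have $(u-U)^2\le CE$. The Gr\"onwall Lemma now yields
\begin{equation}\label{e:rel3}
\sup_{t\le t_2}\int_\R\varphi^2E(t,x)\,dx\to0.
\end{equation}

\step5 we show that $\tilde h\ge h$ and conclude. On $Q$ the functions $r_n$ converge uniformly to $\tilde r:=(H-\tilde h)_+$. The relative entropies are bounded in $L^1(Q)$, and $E$ is a convex function of $u$ that vanishes only at $u=U$. By~\eqref{e:weak}, \eqref{e:rel3} and weak lower semicontinuity, $\partial_x\tilde h=U$ a.e.\ on $Q\cap\{\tilde r>0\}$. Thus $\partial_x\tilde r=0$ a.e.\ in $Q$. Since $\tilde r$ is continuous and vanishes for $x\le x_0$, it vanishes on $Q$.

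As $t_2$ and $x_2$ are arbitrary, $\tilde h\ge H$ for $t<t_1$ and $x<x_1$. We let first $x\to x_1$, then $t\to t_1$, and finally $\delta\to0$. This gives $\tilde h(t_1,x_1)\ge h(t_1,x_1)$.

Hence $\tilde h=h$, and the whole family $h_\ee$ converges. Now~\eqref{e:weak} reads $u_\ee\rightharpoonup u$ and $u_\ee^2\rightharpoonup u^2$, which implies strong convergence in $L^2_\loc$. Interpolation with the $L^3$ bound gives every $p<3$.
\end{proof}

\subsection{Conclusion of the proof of (a)$\Rightarrow$(b)}\label{ss:end}
Let $0\le\bar u_\ee\le M$. By~\eqref{e:scaling} and Proposition~\ref{p:cubic}, the solution $u_\ee$ exists up to time $LT_0/M$ for every $L\ge\ee/\ee_0$. It is therefore global. Given $T>0$, the same scaling with $L=MT/T_0$ reduces the convergence on $[0,T]$ to the case $M=1$, $T=T_0$. The convergence in $L^p_\loc$ then follows from Proposition~\ref{p:identify}.

Let $\ee_n\to0^+$ and $t_n\to t$ in $[0,T_0]$. Assume that either $t>0$, or $t=0$ and $\bar u_\ee\to\bar u$ in $L^1_\loc$. Since $u$ is continuous in time, it only remains to show that $v_n:=u_n(t_n,\cdot)$ converges to $v:=u(t,\cdot)$ in $L^1_\loc$. The convergence holds weakly, because $h_n\to h$ locally uniformly and the $v_n$ are locally equi-integrable by Theorem~\ref{t:cond} i).

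Fix $\varphi\in C^\infty_c(\R)$. By~\eqref{e:key} and~\eqref{e:65}, for $s\le t_n$ we have
$$\int_\R\varphi^2S(v_n)\,dx\le\int_\R\varphi^2S(u_n(s,x))\,dx+C(t_n-s)^{1/6}+o(1).$$
If $t>0$, we average over $s\in[t-2d,t-d]$, let $n\to\infty$ using Proposition~\ref{p:identify}, and then let $d\to0^+$. If $t=0$, we take $s=0$. In both cases
$$\limsup_{n\to\infty}\int_\R\varphi^2S(v_n)\,dx\le\int_\R\varphi^2S(v)\,dx.$$
On the other hand, $S''(s)=1/s$ implies
$$\frac14\big(\sqrt{v_n}-\sqrt v\big)^2\le S(v_n)+S(v)-2S\Big(\frac{v_n+v}2\Big),$$
and convexity gives $\liminf_n\int\varphi^2S((v_n+v)/2)\,dx\ge\int\varphi^2S(v)\,dx$. Therefore $\sqrt{v_n}\to\sqrt v$ in $L^2_\loc$, and so $v_n\to v$ in $L^1_\loc$.\qed

\section{Counterexamples}\label{s:ce}

In this section $\eta$ is again any kernel satisfying~\eqref{e:eta}. Counterexamples~\ref{c:ell} and~\ref{c:diss} prove the implication (b)$\Rightarrow$(a) and complete the proof of Theorem~\ref{t:main}. In both, the entropy solution is $u\equiv1$. Theorem~\ref{t:fixed} is proved in~\S~\ref{ss:fixed}.

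\subsection{A counterexample for kernels that are not elliptic}

\begin{counterexample}\label{c:ell}
If $\eta$ is not elliptic, there are data $0\le\bar u_\ee\le2$ such that $\bar u_\ee\weaks1$ and
$$\lim_{\ee\to0^+}\int_0^1|u_\ee(t,x)-1|\,dx=\frac2\pi\qquad\text{for every }t>0.$$
\end{counterexample}

The idea is to use an oscillation that the convolution does not see, and which is therefore simply transported.

\begin{proof}
If $\hat\eta(\xi_0)=0$, then $\xi_0\ne0$ and $u_\ee(t,x):=1+\cos(\xi_0(x-t)/\ee)$ is a solution with $w_\ee\equiv1$.

If $J=0$, we choose $\ell\in\,]0,\ee]$ so that $\|k(\cdot+s)-k\|_{L^1}\le\ee^2$ for $|s|\le\ell/\ee$, and we set $\bar u_\ee(x):=1+\cos(2\pi x/\ell)$. By uniqueness, the solution is $\ell$-periodic. The function $\ee\,\partial_xw_\ee=k_\ee*u_\ee$ has mean zero, and its oscillation is at most $\ee^2\|u_\ee(t,\cdot)\|_{L^\infty}$. So $|\partial_xw_\ee|\le3\ee$ as long as $u_\ee\le3$. By~\eqref{e:char}, on any fixed time interval and for small $\ee$, the solution exists, it stays below $3$, and $\partial_yX=1+O(\ee)$. Hence
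$$\frac1\ell\int_0^\ell|u_\ee(t,x)-1|\,dx=\frac1\ell\int_0^\ell|\bar u_\ee(y)-\partial_yX(t,y)|\,dy\to\frac2\pi.$$
Since $\ell\to0$, the claim follows.
\end{proof}

\subsection{A counterexample for kernels that are not dissipative}

\begin{counterexample}\label{c:diss}
If $\eta$ is not dissipative, there are smooth solutions $u_\ee$ on $[0,1]\times\R$, with values in $[1/2,3/2]$, such that $\bar u_\ee\to1$ uniformly together with all derivatives, and
$$\lim_{\ee\to0^+}\int_0^1|u_\ee(1,x)-1|\,dx>0.$$
\end{counterexample}

Here the constant state is linearly unstable, and we follow its unstable manifold, which we construct as a power series. From now on $\sigma:=-\inf a>0$.

\begin{lemma}\label{l:series}
Let $\xi_0>0$ be such that $\sigma_0:=-a(\xi_0)>\sigma/2$, and set $m_0:=m(\xi_0)$. There are $\delta>0$ and a smooth real function $F$ on the disc $\{\omega\in\mathbb C:|\omega|\le\delta\}$, with $F(0)=0$, $F(\delta)>0$ and $|F|\le1/2$, which has the following property. For all constants $\beta\ge0$, $c\in\mathbb C$ and $\ee>0$, the function
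\begin{equation}\label{e:exact}
\beta\,[1+F(\omega)],\qquad\omega:=c\,\exp\frac{i\xi_0(x-\beta t)-\beta m_0t}\ee,
\end{equation}
solves the equation in~\eqref{e:nl} as long as $|\omega|\le\delta$.
\end{lemma}

\begin{proof}
We look for $F(\omega)=\sum_{j+l\ge1}c_{jl}\,\omega^j\bar\omega^l$ with $c_{10}=c_{01}=1$. The monomial $\omega^j\bar\omega^l$ has frequency $\xi_{jl}/\ee$, where $\xi_{jl}:=(j-l)\xi_0$. Comparing monomials, we see that the equation holds if
\begin{equation}\label{e:rec}
\big[m(\xi_{jl})-jm_0-l\overline{m_0}\big]\,c_{jl}=-i\xi_{jl}\sum_{\substack{j'+j''=j\\ l'+l''=l}}\hat\eta(\xi_{j''l''})\,c_{j'l'}\,c_{j''l''},
\end{equation}
where $c_{00}=0$. For $j+l=1$ both sides vanish. For $j+l\ge2$ the real part of the bracket is at least $(j+l)\sigma_0-\sigma\ge(j+l)(\sigma_0-\sigma/2)$. So~\eqref{e:rec} determines the coefficients recursively, and $c_{lj}=\overline{c_{jl}}$.

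Since $|\xi_{jl}|\le(j+l)\xi_0$, the numbers $A_n:=\sum_{j+l=n}|c_{jl}|$ satisfy $A_n\le C\sum_{i=1}^{n-1}A_iA_{n-i}$ for $n\ge2$. By comparison with the Catalan numbers, they grow at most exponentially. The series therefore converges near the origin, and $F(\omega)=2\operatorname{Re}\omega+O(|\omega|^2)$. Any sufficiently small $\delta$ has the required properties.
\end{proof}

\begin{proof}[Proof of Counterexample~\ref{c:diss}]
In~\eqref{e:exact} take $\beta=1$ and $c=\delta e^{m_0/\ee}$, so that $|\omega|=\delta e^{-\sigma_0(1-t)/\ee}$. At $t=0$ the perturbation and its derivatives are exponentially small. At $t=1$ the integral in the statement converges to
$$c_*:=\frac1{2\pi}\int_0^{2\pi}|F(\delta e^{is})|\,ds,$$
which is positive because $F(\delta)>0$.
\end{proof}

\subsection{A counterexample with a fixed regular datum}\label{ss:fixed}
To prove Theorem~\ref{t:fixed}, we superpose infinitely many unstable oscillations at well separated scales. Each of them has to grow on the background formed by the previous ones. We control this growth by comparing the solution with an accurate approximate solution, in the spirit of Grenier~\cite{Grenier}.

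Given $N$, we choose $\xi_0>0$ and $\kappa\in\,]0,1/2[$ so that $\sigma_0=-a(\xi_0)$ and
$$\sigma_1:=(1-\kappa)\sigma_0,\qquad\sigma_2:=(1+\kappa)\sigma\qquad\text{satisfy}\qquad(N+1)(\sigma_2-\sigma_1)\le\frac{\sigma_1}8.$$
Then $\sigma_0>\sigma/2$, and we take $F$, $\delta$ and $c_*$ as above. We set $t_\ee:=(N+1)\,\ee|\ln\ee|/\sigma_1$. We call a function $\beta\in C^\infty_c(\R)$ a \emph{background} if $0\le\beta\le1+\kappa$ on $\R$ and $\beta\ge1-\kappa$ on $[-1,2]$.

\begin{lemma}\label{l:growth}
Let $\beta$ be a background. For every sufficiently small $\ee$ there is $p_\ee\in C^\infty_c(]-1,2[)$, with $\|p_\ee\|_{C^N}\le C\ee$, which has the following property. If $\bar u\ge0$, and $\bar u-\beta-p_\ee$ is supported in $[-1,2]$ and bounded by $\ee^{N+2}$ in absolute value, then the solution $u_\ee$ with datum $\bar u$ exists on $[0,t_\ee]$ and
$$\int_0^1|u_\ee(t_\ee,x)-\beta(x)|\,dx\ge\frac{c_*}4.$$
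\end{lemma}

\begin{proof}
Constants may depend on $\beta$ and $N$, and $t$ ranges in $[0,t_\ee]$. We set $g(t):=e^{-\sigma_1(t_\ee-t)/\ee}$, so that $g(0)=\ee^{N+1}$ and $g(t_\ee)=1$.

\step1 we construct an approximate solution $v=B+P$. The slow part is the Taylor polynomial $B:=\sum_{j=0}^{N+2}t^jB_j$, where
$$B_0:=\beta,\qquad(j+1)B_{j+1}:=-\partial_x\sum_{i=0}^jB_i\,(B_{j-i}*\eta_\ee).$$
The $B_j$ are supported in $\operatorname{supp}\beta$, and all their derivatives are bounded uniformly in $\ee$. So $B$ solves the equation up to an error $O(t_\ee^{N+2})$, which is at most $g$ for small $\ee$.

The oscillating part is $P(t,x):=\Pi(t,x,x/\ee)$, where
$$\Pi(t,x,y):=\beta(x)\,F\big(\delta\chi(x)\,e^{i\xi_0y+\beta(x)\vartheta(t)}\big),\qquad\vartheta(t):=\frac{m_0(t_\ee-t)-i\xi_0t}\ee.$$
We have $|\vartheta|\le C|\ln\ee|$, and $|e^{\beta\vartheta}|\le g$ on the support of $\chi$. Hence
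\begin{equation}\label{e:Pi}
|\partial_x^j\partial_y^l\Pi|\le C_{jl}\,g\,|\ln\ee|^j.
\end{equation}
We set $p_\ee:=P(0,\cdot)$. By~\eqref{e:Pi}, $\|p_\ee\|_{C^N}\le C\ee^{-N}g(0)=C\ee$.

\step2 we show that the residual $\mathcal R:=\partial_tv+\partial_x[v\,(v*\eta_\ee)]$, which is supported in $\operatorname{supp}\beta$, satisfies
\begin{equation}\label{e:res}
|\mathcal R|\le Cg\,|\ln\ee|.
\end{equation}
Up to the error made by $B$, the residual equals
\begin{equation}\label{e:res2}
\partial_tP+\partial_x\big[P\,(B*\eta_\ee)+(B+P)(P*\eta_\ee)\big].
\end{equation}
Fix $x_0$ and set $P_0(t,x):=\Pi(t,x_0,x/\ee)$. By Lemma~\ref{l:series}, expression~\eqref{e:res2} vanishes if $B$ and $P$ are replaced by $\beta(x_0)$ and $P_0$. We estimate the effect of this replacement at $x=x_0$.

The time derivatives of $P$ and $P_0$ agree at $x_0$. The functions $B$ and $B*\eta_\ee$ differ from $\beta(x_0)$ by $O(\ee|\ln\ee|)$ there, and their space derivatives are $O(1)$. By~\eqref{e:Pi},
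$$|P-P_0|+\ee|\partial_x(P-P_0)|\le Cg\,|\ln\ee|\,(\ee+|x-x_0|),\qquad|P_0|+\ee|\partial_xP_0|\le Cg,$$
and the same bounds hold after convolution with $\eta_\ee$. Expanding~\eqref{e:res2} by the Leibniz rule, we see that each term changes by $O(g|\ln\ee|)$. This proves~\eqref{e:res}.

\step3 we estimate the error $e:=u_\ee-v$. It satisfies
\begin{gather*}
(\partial_t+w_\ee\partial_x)e+\beta\,\partial_x(e*\eta_\ee)=\mathcal E,\\
\mathcal E:=-e\,\partial_xw_\ee-\partial_xv\,(e*\eta_\ee)-(v-\beta)\,\partial_x(e*\eta_\ee)-\mathcal R.
\end{gather*}
Initially $\|e\|_{L^2}+\|e\|_{L^\infty}\le C\ee g(0)$. We work on the maximal subinterval of $[0,t_\ee]$, starting at $0$, on which $u_\ee$ exists and $\|e\|_{L^\infty}\le g$. There $|\partial_xv|+|\partial_xw_\ee|\le C(1+g/\ee)$ and $|v-\beta|\le C(t_\ee+g)$. Setting $\Lambda:=|\ln\ee|+g/\ee$, we obtain
$$\|\mathcal E\|_{L^q}\le C\Lambda\|e\|_{L^q}+Cg|\ln\ee|\quad\text{for }q=2,\infty,\qquad\int_0^{t_\ee}\Lambda\,dt\le C.$$

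Since $\beta$ is nonnegative and belongs to $C^2_c$, its square root is Lipschitz continuous. By~\eqref{e:diss}--\eqref{e:comm2},
$$\int_\R\beta e\,\partial_x(e*\eta_\ee)\,dx=\mathcal D_\ee(\sqrt\beta\,e)-\mathcal C_\ee(\sqrt\beta,e)\ge-\Big(\frac{\sigma_2}\ee+C\Big)\|e\|_{L^2}^2.$$
The energy estimate therefore reads
$$\frac d{dt}\|e\|_{L^2}\le\Big(\frac{\sigma_2}\ee+C\Lambda\Big)\|e\|_{L^2}+Cg|\ln\ee|.$$
Our choice of $\xi_0$ and $\kappa$ gives $\exp((\sigma_2-\sigma_1)t_\ee/\ee)\le\ee^{-1/8}$. Applying the Gr\"onwall Lemma to $\|e\|_{L^2}/g$, we get
$$\|e\|_{L^2}\le C\ee^{7/8}|\ln\ee|^2g\le\ee^{3/4}g.$$
In particular, $\|k_\ee*e\|_{L^\infty}\le C\ee^{-1/2}\|e\|_{L^2}\le C\ee^{1/4}g$.

Next we use~\eqref{e:k} and the inequality $J\ge-\sigma$. Along the characteristics of $w_\ee$,
$$\frac d{dt}|e|\le\Big(\frac{\sigma_2}\ee+C\Lambda\Big)\|e\|_{L^\infty}+C\ee^{-3/4}g.$$
A second application of the Gr\"onwall Lemma gives $\|e\|_{L^\infty}\le C\ee^{1/8}|\ln\ee|\,g$. For small $\ee$ this is less than $g/2$. So the solution exists, and the estimate holds, on the whole of $[0,t_\ee]$.

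\step4 we conclude. By {\sc Step 3}, $u_\ee(t_\ee,\cdot)-\beta-P(t_\ee,\cdot)$ tends to zero in $L^\infty$, uniformly with respect to the admissible data $\bar u$. For $x\in[0,1]$ we have $\beta(x)\ge1/2$ and
$$P(t_\ee,x)=\beta(x)\,F\big(\delta e^{i\xi_0(x-\beta(x)t_\ee)/\ee}\big).$$
The map $x\mapsto x-\beta(x)t_\ee$ tends to the identity in $C^1$. Changing variables, we find that $\liminf_{\ee\to0^+}\int_0^1|P(t_\ee,x)|\,dx\ge c_*/2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
Let $\beta_1\in C^\infty_c(\R)$ satisfy $0\le\beta_1\le1$ and $\beta_1=1$ on $[-1,2]$, and set $\ee_0:=1$. Given a background $\beta_j$, we choose $\ee_j\le\ee_{j-1}/2$ so small that Lemma~\ref{l:growth} applies to $\beta_j$ and that the corresponding perturbation $p_j$ satisfies
$$\|p_j\|_{C^N}\le2^{-j}\kappa\,\ee_{j-1}^{N+2}.$$
We then set $\beta_{j+1}:=\beta_j+p_j$. This function is again a background, since $\beta_{j+1}-\beta_1$ is supported in $[-1,2]$ and bounded by $\kappa$.

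The sequence $\beta_j$ converges in $C^N$ to a nonnegative function $\bar u\in C^N_c(\R)$. The difference $\bar u-\beta_j-p_j$ is supported in $[-1,2]$ and bounded by $\ee_j^{N+2}$. With $t_j:=t_{\ee_j}$, Lemma~\ref{l:growth} gives
$$\int_0^1|u_{\ee_j}(t_j,x)-\beta_j(x)|\,dx\ge\frac{c_*}4\qquad\text{for every }j.$$
Both $\beta_j$ and $u(t_j,\cdot)$ converge to $\bar u$ in $L^1(0,1)$, and the theorem follows.
\end{proof}

\end{document}
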